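# A short proof that Almgren minimal sets near a tetrahedral cone have a tetrahedral point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caselli and Lihn recently proved that a two-dimensional Almgren minimal set in $\mathbb R^3$ which is Hausdorff close to a tetrahedral cone contains a tetrahedral point. We give a simpler proof. If the set fails to separate two chambers of the cone, an explicit formula deforms it into the cone with a disc removed, which contradicts minimality. If it separates all four chambers, Sperner's covering theorem gives the tetrahedral point. The proof needs no $C^1$ regularity, no straightening of the set, and no topology of knot complements.

## 1. Introduction

Let $U\subset\mathbb R^3$ be open, and let $E\subset U$ be relatively closed with locally finite $\mathcal H^2$ measure. The set $E$ is *Almgren minimal* if
$$\mathcal H^2(E\cap V)\le \mathcal H^2(\varphi(E)\cap V)$$
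whenever $V\Subset U$ is open, $\varphi:U\to U$ is Lipschitz, and the set $\{\varphi\ne\mathrm{id}\}$ and its image are relatively compact in $V$. It is *reduced* if every ball centred on $E$ meets $E$ in positive measure. Below, **minimal** means reduced and Almgren minimal.

A *$Y$-cone* is a union of three half-planes meeting at $120^\circ$ along a line. A *tetrahedral cone* is the cone over the edges of a regular tetrahedron from its centre. A *$T$ point* of $E$ is a point at which the blow-up limits of $E$ are tetrahedral cones. We write $B_r(a)$ for an open ball, $B_r=B_r(0)$, and
$$d_{a,r}(E,F)=\frac1r\max\Big\{\sup_{x\in E\cap B_r(a)}\operatorname{dist}(x,F),\ \sup_{x\in F\cap B_r(a)}\operatorname{dist}(x,E)\Big\}.$$

**Theorem** (Caselli–Lihn [CL, Theorem 1.1]). *There is a universal $\varepsilon_0>0$ with the following property. Let $E$ be minimal in an open set $U\supset\overline B_r(a)$, and suppose that $d_{a,r}(E,T)<\varepsilon_0$ for some tetrahedral cone $T$ centred at $a$. Then $E\cap B_{r/4}(a)$ contains a $T$ point.*

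As explained in [CL], this gives $\varepsilon$-regularity near tetrahedral cones and completes the classification of entire minimal sets in $\mathbb R^3$.

### Previous work

David obtained a $T$ point under an additional separation hypothesis and left the general case open [D1, Proposition 18.1 and Remark 18.43]. Liang [L] showed that an unknotted path joining two chambers in the complement of $E$ yields a competitor of smaller area. Caselli and Lihn discovered that knotting does not matter. To my knowledge theirs is the only previous proof of the theorem. It has four stages.

1. The $C^{1,\alpha}$ parametrizations of [T, D2] are glued into an ambient diffeomorphism, $C^1$-close to the identity, which makes $E$ equal to $T$ on an annulus.
2. If there is no $T$ point, following a singular curve shows that some arc joins two chambers.
3. The complement of a tubular neighbourhood of this arc is retracted onto an annulus in its boundary. One version uses Mayer–Vietoris, maps into a $K(\mathbb Z,1)$, homotopy extension and Lipschitz approximation. The other uses a circle-valued map realizing linking numbers, corrected by lifting and extension.
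4. A further Lipschitz extension gives a competitor supported, up to a null set, on two faces of a tetrahedron. Convergence of areas and the inequality $4/\sqrt3<2\sqrt2$ conclude the proof.

### What is new

The contribution of this note is the proof. I keep the dichotomy of [D1, L, CL], according to whether two chambers communicate. I also keep the insight of [CL] that only winding around the path matters. The four stages are replaced as follows.

- **A formula replaces stage 3.** One entry of a product of $2\times2$ matrices vanishes exactly on a given polygonal line. Putting a cutoff inside the product gives the required boundary values exactly. The path need not be embedded, and nothing is lifted, approximated or extended.
- **A different competitor removes stage 1 and replaces stage 4.** We map $E$ into $T$ minus a disc, and send the transition region into a thin strip on the boundary sphere. This uses no regularity of $E$ and no bound on the Lipschitz constant of the deformation.
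- **Sperner's theorem replaces stage 2.** The singular curves play no role. From regularity theory we need only a count of complementary components near planes and $Y$-cones.

The algebra in Section 3 is classical. Products of rank-one projections go back to Pancharatnam [P] and Bargmann [B], and their phase measures a solid angle. See [BA, CI] for the related solid angle functions of space curves. We do not need this interpretation.

## 2. Quoted results and notation

We use three standard facts about minimal sets. All three are also used in [CL], the last two in stronger forms.

**(A) Blow-ups** ([T]; [D1, Proposition 7.31]). A minimal set has a blow-up limit at each of its points. Every such limit is a plane, a $Y$-cone or a tetrahedral cone.

**(B) Lower semicontinuity** ([D1, Lemma 3.3]). If minimal sets $E_k$ converge to a closed set $F$ locally in Hausdorff distance in $U$, then $\mathcal H^2(F\cap V)\le\liminf_k\mathcal H^2(E_k\cap V)$ for every open $V\subset U$.

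**(C) Topology near planes and $Y$-cones** ([D1, Lemmas 16.48 and 16.51, with Proposition 16.24]). There is a universal $\eta\in(0,1)$ with the following property. Let $E$ be minimal in $U\supset B_r(a)$. Suppose that $d_{a,r}(E,Z)<\eta$, where $Z$ is a plane or a $Y$-cone centred at $a$. Then $B_{\eta r}(a)$ meets at most two components of $B_r(a)\setminus E$ if $Z$ is a plane, and at most three if $Z$ is a $Y$-cone.

The cited results give more than (C). They provide an open set $\Omega$ with $B_{\eta r}(a)\subset\Omega\subset B_r(a)$, and a bi-Hölder homeomorphism from a ball onto $\Omega$ which carries a cone of the same type as $Z$ onto $E\cap\Omega$. (The parametrization is centred at a point of $E$ near $a$; this shift is absorbed by decreasing $\eta$.) Thus $\Omega\setminus E$ has two or three components, which is all that (C) records.

We also use the covering form of Sperner's lemma.

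**(S)** ([S]; a special case of [KKM]). If closed sets $A_1,\dots,A_4$ cover a tetrahedron, and each $A_i$ misses the face opposite the $i$-th vertex, then some point of the tetrahedron lies in all four sets.

### Normalization

Let
$$n_1=(1,0,\sqrt2),\quad n_2=(1,0,-\sqrt2),\quad n_3=(-1,\sqrt2,0),\quad n_4=(-1,-\sqrt2,0).$$
Then $|n_i|^2=3$, $n_i\cdot n_j=-1$ for $i\ne j$, and $\sum_i n_i=0$. Define the *chambers*
$$C_i=\{x:\ x\cdot n_i>x\cdot n_j\text{ for all }j\neq i\}.$$
Each $C_i$ is an open convex cone containing $n_i$. The set $T=\mathbb R^3\setminus\bigcup_i C_i$ is the cone over the edges of the regular tetrahedron with vertices $-n_i$. Every permutation of the $n_i$ is induced by an orthogonal map preserving $T$.

By translation, rotation and scaling, it suffices to prove the following statement.

> Let $E_k$ be minimal sets in open sets containing $\overline B_8$, with $d_{0,8}(E_k,T)\to0$. Then $E_k\cap B_2$ contains a $T$ point for all large $k$.

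Fix such a sequence. We will repeatedly use that
$$\text{each compact subset of }B_8\setminus T\text{ misses }E_k\text{ for large }k.\tag{1}$$

## 3. An equation for a polygonal line

Let $e=(0,0,1)$. For $y\in\mathbb R^3$, put
$$M(y)=\begin{pmatrix}|y|+y_3& y_1-iy_2\\ y_1+iy_2&|y|-y_3\end{pmatrix}.$$
For $x,b_0,\dots,b_m\in\mathbb R^3$, let $W(x;b_0,\dots,b_m)\in\mathbb C$ be the lower left entry of
$$M(x-b_0)\,M(x-b_1)\cdots M(x-b_m).$$

**Lemma.** *We have $W(x;b_0,\dots,b_m)=0$ if and only if $x$ lies on the upward ray $b_0+[0,\infty)e$, on one of the segments $[b_{j-1},b_j]$, or on the downward ray $b_m-[0,\infty)e$. Moreover,*
$$W(x;q,\dots,q)=(2|x-q|)^m\,\big((x_1-q_1)+i(x_2-q_2)\big).\tag{2}$$

*Proof.* The matrix $M(y)$ is Hermitian, with determinant $0$ and trace $2|y|$. Hence $M(y)=ss^*$ for some column vector $s\in\mathbb C^2$. In particular $M(y)^2=2|y|M(y)$, which gives (2).

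Write $v_j=x-b_j$ and $M(v_j)=s_js_j^*$. The matrix product is
$$s_0\,(s_0^*s_1)\cdots(s_{m-1}^*s_m)\,s_m^*,$$
and its scalar factors satisfy
$$|s_{j-1}^*s_j|^2=\operatorname{tr}\big(M(v_{j-1})M(v_j)\big)=2\big(|v_{j-1}||v_j|+v_{j-1}\cdot v_j\big).$$
The squared moduli of the two entries of $s_j$ are the diagonal entries of $M(v_j)$. Therefore
$$|W|^2=\big(|v_0|-v_0\cdot e\big)\,\big(|v_m|+v_m\cdot e\big)\prod_{j=1}^m2\big(|v_{j-1}||v_j|+v_{j-1}\cdot v_j\big).$$
By the equality case of the Cauchy–Schwarz inequality, these factors vanish exactly on the upward ray, the downward ray and the segments, respectively. ∎

## 4. The four chambers stay separated

**Proposition.** *For large $k$, the points $n_1,\dots,n_4$ lie in four different components of $B_2\setminus E_k$.*

*Proof.* By (1), these points lie outside $E_k$ for large $k$. Suppose that the proposition fails. After passing to a subsequence and applying a symmetry of $T$, we may assume that $B_2\setminus E_k$ contains a polygonal path with vertices
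$$a_0=n_1,\ a_1,\ \dots,\ a_m=n_2.$$
Put $X=E_k\cap\overline B_4$. We take $k$ large and suppress it from the notation for the path and for the maps built from it.

The function $g(x)=\sqrt2\,x_1+|x_3|-|x_2|$ satisfies
$$\sqrt2\,g(x)=\max(x\cdot n_1,x\cdot n_2)-\max(x\cdot n_3,x\cdot n_4).$$
Hence
$$T=\{g=0\}\cup\{g>0,\ x_3=0\}\cup\{g<0,\ x_2=0\}.\tag{3}$$

Let $q=(1,0,0)$ and $z(x)=x_1-1+ix_2$. Then $\{z=0\}$ is the vertical line through $n_1$, $q$ and $n_2$. On the solid cylinder $\{|z|\le\frac12\}$ we have $x_1\ge\frac12\ge|x_2|$, so $g>0$. Thus $T$ agrees with the plane $\{x_3=0\}$ in this cylinder. In particular, $T$ contains the disc
$$D=\{|z|<\tfrac12,\ x_3=0\}.$$

By (1), $X$ misses the compact set $\overline B_4\cap\{|z|\le\frac12,\ |x_3|\ge1\}$. So $X$ misses the upward ray from $n_1$ and the downward ray from $n_2$. Points of the cylinder with $|x|\ge2$ satisfy $x_3^2\ge4-\frac94>1$, so also
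$$|z|>\tfrac12\quad\text{on }X\setminus B_2.\tag{4}$$

**Step 1: move $X$ out of the cylinder.** Let $\chi:\overline B_4\to[0,1]$ be Lipschitz, equal to $1$ on $B_2$ and to $0$ outside $B_3$. Define
$$b_j(x)=q+\chi(x)(a_j-q),\qquad w(x)=W\big(x;b_0(x),\dots,b_m(x)\big).$$
The function $w$ is Lipschitz on $\overline B_4$. By the Lemma, $w(x)\ne0$ for every $x\in X$:

- If $|x|<2$, then $b_j(x)=a_j$, and $x$ lies neither on the path nor on the two rays.
- If $|x|\ge2$, the segments $[b_{j-1}(x),b_j(x)]$ miss $x$ because they lie in the convex set $B_2$. The two rays lie in $\{z=0\}$, so they miss $x$ by (4).

Thus $\delta=\min_X|w|$ is positive. Define Lipschitz maps on $\overline B_4$ by
$$\zeta=\max(|z|,\tfrac12)\,\frac{w}{\max(|w|,\delta)},\qquad \psi(x)=\big(1+\operatorname{Re}\zeta(x),\ \operatorname{Im}\zeta(x),\ x_3\big).$$
Then $z\circ\psi=\zeta$, and $|\zeta|\ge\frac12$ on $X$. Outside $B_3$, formula (2) shows that $w$ is a positive multiple of $z$. Together with (4), this gives $\zeta=z$ on $X\setminus B_3$. So
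$$|z\circ\psi|\ge\tfrac12\ \text{ on }X,\qquad \psi=\mathrm{id}\ \text{ on }X\setminus B_3.\tag{5}$$

**Step 2: retract onto $T$.** Define $p:\mathbb R^3\to\mathbb R^3$ as follows. If $g(x)\ge0$, decrease $|x_3|$ until $g$ or $x_3$ vanishes. If $g(x)\le0$, decrease $|x_2|$ until $g$ or $x_2$ vanishes. Explicitly, with $t_\pm=\max(\pm t,0)$,
$$p(x)=\big(x_1,\ \sigma(x_2,g(x)_-),\ \sigma(x_3,g(x)_+)\big),\qquad \sigma(t,s)=(t-s)_+-(-t-s)_+ .$$
By (3), $p$ is a Lipschitz retraction onto $T$. It does not depend on $k$, so
$$\varepsilon_k:=\max_{x\in X}|p(x)-x|\le(1+\operatorname{Lip}p)\max_{x\in X}\operatorname{dist}(x,T)\longrightarrow0.$$

If $g(x)\le0$, then $g(p(x))\le0$, so $p(x)\notin D$. If $g(x)>0$, then $z(p(x))=z(x)$. Hence $p^{-1}(D)\subset\{|z|<\frac12\}$, and (5) gives
$$p(\psi(X))\subset T\setminus D.\tag{6}$$

**Step 3: compare areas.** For $x\in\overline B_4$, put $\lambda(x)=\min(1,4-|x|)$ and
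$$f(x)=(1-\lambda(x))\,x+\lambda(x)\,p(\psi(x)),\qquad \varphi(x)=\frac{4f(x)}{\max(|f(x)|,2)}.$$
Then $\varphi:\overline B_4\to\overline B_4$ is Lipschitz and fixes $\partial B_4$ pointwise. Set $\varphi=\mathrm{id}$ outside $\overline B_4$. Minimality, applied with $V=B_5$, gives
$$\mathcal H^2(X)\le\mathcal H^2(\varphi(X)).$$

Let $S_k=\{x\in\partial B_4:\operatorname{dist}(x,T)\le2\varepsilon_k\}$. These are shrinking neighbourhoods of six arcs in the sphere, so $\mathcal H^2(S_k)\to0$. Now let $x\in X$, and recall that $T$ is a cone.

- If $|x|<3$, then $f(x)\in T\setminus D$ by (6). So either $\varphi(x)=2f(x)\in T\setminus 2D$, or $\varphi(x)\in T\cap\partial B_4\subset S_k$.
- If $|x|\ge3$, then $f(x)$ lies on the segment $[x,p(x)]$ by (5). So $\operatorname{dist}(f(x),T)\le\varepsilon_k$ and $|f(x)|\ge3-\varepsilon_k>2$. Hence $\varphi(x)=4f(x)/|f(x)|\in S_k$.

Therefore
$$\varphi(X)\subset\big((T\cap\overline B_4)\setminus2D\big)\cup S_k.$$
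The set $2D=\{2x:x\in D\}$ is a disc of radius one contained in $T\cap B_4$. We conclude that
$$\mathcal H^2(E_k\cap B_4)\le\mathcal H^2(T\cap B_4)-\pi+o(1),$$
which contradicts (B). ∎

## 5. Proof of the Theorem

For large $k$, let $V_i$ be the component of $B_2\setminus E_k$ containing $n_i$. By the Proposition, these four components are distinct. Give $V_i$ the colour $i$, and give every other component the colour $1$. Let $A_i$ be the closure of the union of the components of colour $i$.

Since $E_k$ has empty interior, the sets $A_i$ cover the tetrahedron
$$\Delta=\operatorname{conv}\{n_1,\dots,n_4\}\subset B_2.$$
Let $\Delta_i$ be the face of $\Delta$ opposite $n_i$. We claim that $A_i\cap\Delta_i=\varnothing$ for large $k$.

Fix $a\in\Delta_i$, and let $J$ be the set of indices $j$ for which $a\cdot n_j$ is largest. Equivalently, $J=\{j:a\in\overline{C_j}\}$. Since $a\cdot n_i=-1$ and $\sum_ja\cdot n_j=0$, we have $i\notin J$.

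Choose $r>0$, independent of $k$, such that $B_{2r}(a)\subset B_2$ and $T$ agrees in $B_{2r}(a)$ with the empty set, a plane or a $Y$-cone centred at $a$, according as $|J|=1$, $2$ or $3$. For large $k$ the following hold.

- *At most $|J|$ components of $B_2\setminus E_k$ meet $B_{\eta r}(a)$.* This follows from (1) if $|J|=1$, and from (C) otherwise.
- *Each $V_j$ with $j\in J$ meets $B_{\eta r}(a)$.* Indeed, fix a point of $C_j\cap B_{\eta r}(a)$. The segment from it to $n_j$ lies in the convex set $C_j\cap B_2$, so it misses $E_k$ by (1).

Thus the components meeting $B_{\eta r}(a)$ are exactly the $V_j$ with $j\in J$. None of them has colour $i$, so this open ball misses $A_i$. Finitely many such balls cover $\Delta_i$, which proves the claim.

By (S), there is a point $x\in\Delta\cap A_1\cap A_2\cap A_3\cap A_4$. Every ball centred at $x$ meets at least four components of $B_2\setminus E_k$. In particular, $x\in E_k$.

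If some blow-up limit of $E_k$ at $x$ were a plane or a $Y$-cone, then (C) would apply in a small ball $B_\rho(x)\subset B_2$. The ball $B_{\eta\rho}(x)$ would then meet at most three components of $B_2\setminus E_k$, which is impossible. By (A), $x$ is a $T$ point of $E_k$, and it lies in $B_2$. ∎
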